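\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,bm,enumitem,wasysym,hyperref}
\usepackage[margin=1in]{geometry}
\setlist[enumerate,1]{leftmargin=.4in,label=(\roman*)}
\allowdisplaybreaks[1]

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\eq}[1]{\begin{equation}#1\end{equation}}
\nc{\rmkend}{\hfill\ensuremath{\diameter}}
\nc{\C}{\mathbb{C}} \nc{\Z}{\mathbb{Z}} \nc{\ot}{\otimes} \nc{\qq}{\qquad}
\nc{\mc}{\mathcal} \nc{\wt}{\widetilde} \nc{\si}{\sigma} \nc{\La}{\Lambda}
\nc{\Id}{\mathrm{Id}} \nc{\op}{\mathrm{op}} \nc{\txi}{\tilde\xi}
\nc{\bx}{{\bm x}} \nc{\ba}{{\bm a}} \nc{\bb}{{\bm b}} \nc{\bt}{{\bm t}}
\nc{\bu}{{\bm u}} \nc{\bv}{{\bm v}}
\DeclareMathOperator{\End}{End}
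\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Q-operators for open spin chains of arbitrary rank]{Q-operators for open spin chains of arbitrary rank:\\ Baxter's TQ relation and polynomiality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Q-operators for open $U_q(\widehat{\mathfrak{sl}}_n)$ spin chains, for every $n\ge2$, with diagonal or non-diagonal boundary matrices of equal rank.
They come from a trace over a Fock space.
We prove that they are entire, commute, and satisfy a TQ relation of order $n$.
If the left boundary is diagonal and the boundary parameters are generic, we obtain $n$ independent Q-operators which, up to explicit scalar factors, are polynomial and crossing symmetric.
The case $n=2$ yields the polynomiality and commutativity conjecture of Vlaar and Weston for chains of any length.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
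\tableofcontents

\section{Introduction}

A Q-operator turns the diagonalization of a transfer matrix $\mc T(x)$ into a problem about a difference equation.
In Baxter's method \cite{Ba72} it is a commuting family $\mc Q(x)$, which also commutes with the transfer matrix and obeys
\eq{\label{intro:TQ}
\mc T(x)\mc Q(x)=\alpha_+(x)\mc Q(px)+\alpha_-(x)\mc Q(p^{-1}x)
}
with scalar coefficients.
The strength of this relation lies in the analytic properties of $\mc Q(x)$.
If $\mc Q(x)$ is entire, then evaluating \eqref{intro:TQ} at the zeros of an eigenvalue eliminates $\mc T(x)$ and leaves the Bethe equations.
If it is polynomial, these equations are finite in number.

For closed chains the theory is available in every rank.
Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ97} realized Q-operators as traces over q-oscillator representations, and Frenkel and Hernandez \cite{FH15} proved the TQ relations and polynomiality for all untwisted quantum affine algebras.
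Kazakov, Leurent and Tsuboi \cite{KLT12} obtained Q-operators in another way, as residues of the generating series of the transfer matrices of symmetric powers; see also \cite{Ts26}.\\

For the open chains of Sklyanin \cite{Sk88}, the known constructions are in rank one.
With diagonal boundaries, oscillator Q-operators were introduced by Frassek and Sz\'ecs\'enyi \cite{FSz15} for the XXX chain and by Baseilhac and Tsuboi \cite{BTs18} for the XXZ chain.
Vlaar and Weston \cite{VW20} proved convergence and the TQ relation in the XXZ case.
Tsuboi \cite{Ts21} lifted this relation to a universal one for $U_q(\widehat{\mathfrak{sl}}_2)$, and Cooper, Vlaar and Weston \cite{CVW23} proved a factorization identity for the K-operators involved.
The crossing symmetry and Bethe equations in \cite{VW20} are conditional on Conjecture 6.3 of that paper, which asserts that the Q-operator is polynomial and commutes with itself.
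It was checked there for two sites.

For non-diagonal boundaries, Yang, Nepomechie and Zhang \cite{YNZ06} derived a TQ relation from a formal limit of the fusion hierarchy.
Isaev \cite{Is10} wrote one for a formal generating series of fused transfer matrices, for Temperley--Lieb chains with one free end.
Lazarescu and Pasquier \cite{LP14} constructed matrix product Q-operators for the open exclusion process and the XXZ chain with general boundaries, so in rank one the homogeneous TQ relation for such boundaries is due to them.
In higher rank there are nested Bethe equations \cite{dVGR94}, fusion relations \cite{Is10,BR13} and QQ-systems for scalar functions \cite{KSS25}.
The construction of the operators is listed as open in \cite{FSz15,Ts21}, and we know of no later solution.\\

In this paper we give such a construction for $U_q(\widehat{\mathfrak{sl}}_n)$.
Each boundary is described by a matrix of the form \eqref{Y:def}, which need not be diagonal; the two matrices are assumed to have the same rank.
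The auxiliary space is the quantum symmetric algebra of $\C^n$, on which the K-operator has the closed form given in Proposition \ref{prop:KW}.
The resulting trace $\mc Q(x,w)$ depends on a spectral parameter $x$ and a grading parameter $w$.
Theorem \ref{thm:TQ} shows that it is entire in $x$, continues meromorphically in $w$, and satisfies
\[
\sum_{k=0}^n(-w)^k\,\mc T_k(x)\,\mc Q(q^{2k}x,w)=0
\]
at suitable roots $w$ of a characteristic polynomial.
Here $\mc T_k(x)$ is the transfer matrix of the $k$-th exterior power.
The idea of using the generating series comes from \cite{Is10,KLT12}.

The second main result is Theorem \ref{thm:poly}.
For a diagonal left boundary it provides $n$ independent Q-operators and proves their polynomiality and crossing symmetry.
The key observation is that crossing symmetry can be read off from fusion at the points $x\in\pm q^{\Z}$.
These points form four orbits of $q^{2\Z}$, whereas the possible poles form at most three, and this forces the symmetry to hold identically.
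Wronskian and nested Bethe equations follow in Theorem \ref{thm:Bethe}.
In Section \ref{sec:XXZ} we specialize to $n=2$, recover the relation of \cite{VW20} and prove their conjecture (Theorem \ref{thm:VW}).
Appendix \ref{app:qdet} evaluates the quantum determinant.

\section{R-matrices, K-matrices and their infinite-dimensional counterparts}

Fix $n\ge2$ and $0<|q|<1$.
We write $p=q^2$ and $(a)_j=\prod_{i=0}^{j-1}(1-p^ia)$ for $j\in\Z_{\ge0}\cup\{\infty\}$.

\subsection{R-matrices}

Let $V=\C^n$ with basis $v_1,\dots,v_n$, and define $\si\in\End(V\ot V)$ by
\[
\si(v_i\ot v_j)=\begin{cases}
v_j\ot v_i&\text{if }i<j,\\
q\,v_i\ot v_i&\text{if }i=j,\\
v_j\ot v_i+(q-q^{-1})\,v_i\ot v_j&\text{if }i>j.
\end{cases}
\]
This symmetric matrix satisfies the braid relation and $(\si-q)(\si+q^{-1})=0$.
The R-matrix, in braid form, is
\[
r(u)=q\,\frac{\si^{-1}-u\si}{1-pu}.
\]
It fixes $v_i\ot v_i$, and for $i\ne j$ we have
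\eq{\label{r:entries}
r(u)(v_i\ot v_j)=\frac{q(1-u)}{1-pu}\,v_j\ot v_i+\frac{1-p}{1-pu}\,v_i\ot v_j\cdot
\begin{cases}1&\text{if }i<j,\\u&\text{if }i>j.\end{cases}
}
We write $\si_i$ and $r_i(u)$ for the action on tensor factors $i$ and $i+1$.
Then
\eq{\label{YBE}
r_1(u)r_2(uu')r_1(u')=r_2(u')r_1(uu')r_2(u),\qq r(u)r(u^{-1})=r(1)=\Id,
}
and $r_i(p)$ is a projection onto $U_i:=\ker(\si_i-q)$.

Let $\Gamma=\mathrm{diag}(p^{n-1},\dots,p,1)$.
The standard quantum trace identities are
\[
\Tr_2\Gamma_2\si^{\pm1}X_1\si^{\mp1}=\Tr(\Gamma X)\,\Id,\qq \Tr_2\Gamma_2\si^{\pm1}=q^{n-1\pm n}\,\Id.
\]
Together with $\si-\si^{-1}=q-q^{-1}$ they give, as in \cite[Sec.~2]{Is10},
\eq{\label{crossing}
\Tr_2\Gamma_2\,r(p^{-n}u^{-1})\,X_1\,r(u)=c(u)\Tr(\Gamma X)\,\Id,\qq
c(u):=\frac{(1-u)(1-p^nu)}{(1-pu)(1-p^{n-1}u)}.
}
Here the entries of the $n\times n$ matrix $X$ may lie in any algebra.

\subsection{K-matrices}

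Fix $1\le m\le n$ and let $\Pi=\sum_{i\le m}E_{ii}$, where the $E_{ij}$ are matrix units.
For an integer $0\le h\le m/2$ and $y_1,y_2\in\C^\times$ consider
\eq{\label{Y:def}
Y=(y_1+y_2)\sum_{i\le h}E_{ii}+y_1\!\!\sum_{h<i\le m-h}\!\!E_{ii}+\sum_{i\le h}\big(\kappa_iE_{i,m+1-i}+\lambda_iE_{m+1-i,i}\big),\qq\kappa_i\lambda_i=-y_1y_2.
}
These matrices satisfy $\si Y_1\si Y_1=Y_1\si Y_1\si$.
They are the nonzero diagonal solutions ($h=0$) and the solutions of Type 1 ($h>0$) in Mudrov's classification \cite{Mu02}.
Put $\mc Y(Y)=(y_1)$ if $h=0$ and $\mc Y(Y)=(y_1,y_2)$ otherwise.
Then $Y=\Pi Y\Pi$, and $\prod_{y\in\mc Y(Y)}(Y-y)$ vanishes on $\Pi V$.

By Isaev and Ogievetsky \cite[Prop.~1]{IO07}\footnote{
Their spectral parameter is the inverse of ours.
Their identity holds in the affine Hecke algebra, but does not need $Y^{-1}$: the algebra defined without it is spanned by the elements $Y_1^a(\si Y_1\si)^b\si^e$ with $a,b\ge0$ and $e\in\{0,1\}$, so it embeds in the affine Hecke algebra.},
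the matrix
\eq{\label{K:def}
K(x):=(1-xY)(1-x^{-1}Y)^{-1}=1+(1-x^2)\,Y(x-Y)^{-1}
}
solves the reflection equation
\eq{\label{RE}
r(x/x')K_1(x)r(xx')K_1(x')=K_1(x')r(xx')K_1(x)r(x/x').
}
Clearly $K(x)K(x^{-1})=\Id$.
The matrix $Y$ describes the right boundary.
For the left boundary we fix a second matrix $\wt Y$ of the form \eqref{Y:def}, with the same $m$ and all other data, including $h$, independent.
Set
\[
\mu(x)=\prod_{y\in\mc Y(Y)}(1-x/y),\qq\tilde\mu(x)=\prod_{y\in\mc Y(\wt Y)}(1-q^nxy).
\]

\subsection{Signed permutations}

The following notation, which goes back to Cherednik \cite{Ch84}, records repeated use of \eqref{YBE} and \eqref{RE}.
Let the group of signed permutations act on tuples $\bu=(u_1,\dots,u_L)$ of variables.
The generator $\varrho_0$ inverts $u_1$, and $\varrho_i$ exchanges $u_i$ and $u_{i+1}$.
Define operators on $V^{\ot L}$ by
\eq{\label{Phi:def}
\Phi(\varrho_0\bu|\bu)=K_1(u_1),\qq\Phi(\varrho_i\bu|\bu)=r_i(u_{i+1}/u_i),\qq\Phi(\bu''|\bu')\Phi(\bu'|\bu)=\Phi(\bu''|\bu).
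}
This is consistent because \eqref{YBE}, \eqref{RE} and $K(x)K(x^{-1})=\Id$ supply the Coxeter relations.
We write $\wt\Phi$ for the same operators built from $\wt Y$.

A \emph{block} in $\bu$ is a run of consecutive entries of the form $(p^{s-1}a,\dots,pa,a)$.
A signed permutation \emph{respects} a block if it moves it to consecutive positions, either unchanged or inverted and reversed.
In both cases the image is again a block.

\begin{lemma}\label{lem:blocks}
Let $\bu$ be a concatenation of blocks in independent variables, and let $\bv=g\bu$, where $g$ respects every block.
Then $\Phi(\bv|\bu)$ is well-defined.
If positions $i,i+1$ belong to one block and are moved to $\{j,j+1\}$, then $\Phi(\bv|\bu)U_i\subset U_j$.
\end{lemma}

\begin{proof}
Compute $\Phi(\bv|\bu)$ from a reduced word for $g$.
The arguments of the factors are the $u_a$, $u_au_b$ and $u_b/u_a$ attached to the inversions of $g$.
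No ratio of two entries of one block occurs, so no argument is constant and there is no pole.
The same is true of $\Phi(g\varrho_i\bu|\varrho_i\bu)$.
Since $g\varrho_i=\varrho_jg$, we have $\Phi(\bv|\bu)\,r_i(p)=r_j(p)\,\Phi(\varrho_j\bv|\varrho_i\bu)$.
\end{proof}

\subsection{Operators on the Fock space}

The quantum symmetric and exterior powers are
\[
S^s=\bigcap_{i<s}U_i\subset V^{\ot s},\qq\La^s=V^{\ot s}\Big/\sum_{i<s}U_i.
\]
Let $\pi_{S^s}$ and $\pi_{\La^s}$ be the Hecke symmetrizer and antisymmetrizer.
The first is a projection with image $S^s$, and the second is a projection with kernel $\sum_iU_i$.
The vectors $\pi_{S^s}(v_{i_1}\ot\cdots\ot v_{i_s})$ with $i_1\le\dots\le i_s$ form a basis of $S^s$.
Our auxiliary space is the Fock space of $n$ q-oscillators,
\[
W=\bigoplus_{s\ge0}S^s,
\]
and $D$ denotes the operator which acts on $S^s$ as $s$.

Put $A_s=q^s\si_s^{-1}\cdots\si_1^{-1}$ and $B_s=q^s\si_s\cdots\si_1$.
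On $V\ot S^s$ and $S^s\ot V$, respectively, define
\[
L^+(u)=A_s-uB_s,\qq L^-(u)=q^s\big(\si_1^{-1}\cdots\si_s^{-1}-u\,\si_1\cdots\si_s\big).
\]

\begin{lemma}\label{lem:L}
As maps $V\ot S^s\to S^s\ot V$ and $S^s\ot V\to V\ot S^s$, respectively, we have
\[
r_s(u)r_{s-1}(pu)\cdots r_1(p^{s-1}u)=\frac{L^+(u)}{1-p^su},\qq
r_1(u)r_2(pu)\cdots r_s(p^{s-1}u)=\frac{L^-(u)}{1-p^su}.
\]
\end{lemma}

\begin{proof}
The target spaces are given by Lemma \ref{lem:blocks}.
The factors of the first product have simple poles at distinct values of $u$.
At the pole of $r_i$ with $i\ge2$, the factor $r_{i-1}$ is the identity.
The residue of $r_i$ is a multiple of $\si_i-q$, which commutes with $r_{i-2},\dots,r_1$ and annihilates $V\ot S^s$.
So the only pole is at $u=p^{-s}$, and it suffices to compare both sides at $u=0$ and $u=\infty$.
The second identity is the mirror image of the first.
\end{proof}

For a tuple $\bx$, let $\bx^\op$ be the reversed tuple and $\bx^{-1}$ the tuple of inverses.
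Set $K(\bx)=\Phi(\bx^{-1}|\bx^\op)$.
We call $\bx=(x_1,\dots,x_s)$ the \emph{string} of length $s$ starting at $x$ if $x_i=p^{i-1}x$.
In that case $\bx^\op$ and $\bx^{-1}$ are blocks, so $K(\bx)$ preserves $S^s$.

The Jucys--Murphy elements $J_1=Y_1$, $J_{i+1}=\si_iJ_i\si_i$ commute with each other.
Moreover $\si_i$ commutes with $J_j$ for $j\ne i,i+1$, and with $J_i+J_{i+1}$ and $J_iJ_{i+1}$.
Hence
\[
Z_s(a):=(1-aJ_1)\cdots(1-aJ_s)
\]
commutes with $\si_1,\dots,\si_{s-1}$.
We define $\wt Z_s(a)$ from $\wt Y$ in the same way.

\begin{prop}\label{prop:KW}
Let $\bx$ be the string of length $s$ starting at $x$.
On $S^s$ we have
\eq{\label{KW:formula}
K(\bx)=Z_s(x_1)\,Z_s(x_s^{-1})^{-1},
}
and $\mu(x_1)\cdots\mu(x_s)K(\bx)|_{S^s}$ is a polynomial in $x$.
If $Y=\xi\Pi$, then $Z_s(a)$ acts as $(a\xi)_j$ on each basis vector of $S^s$ with exactly $j$ indices in $\{1,\dots,m\}$.
\end{prop}

\begin{proof}
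We use induction on $s$ and the factorization
\[
K(\bx)=K(x_1,\dots,x_{s-1})\,r_{s-1}(x_1x_s)\cdots r_1(x_{s-1}x_s)K_1(x_s).
\]
Let $v\in S^s$ and abbreviate $A=A_{s-1}$, $B=B_{s-1}$, $b=x_s^{-1}$.
Every $r_i$ fixes $v$.
So \eqref{K:def} and Lemma \ref{lem:L} give
\eq{\label{KW:step}
v':=r_{s-1}(x_1x_s)\cdots r_1(x_{s-1}x_s)K_1(x_s)v=v+(A-x_1x_sB)\,J_1(x_s-J_1)^{-1}v.
}
The vector $\mu(x_s)v'$ lies in $S^{s-1}\ot V$ and is polynomial in $x$.
This proves polynomiality.

Since $Av=v$ and $BJ_1=J_sA$, we can rewrite \eqref{KW:step} as
\[
v'=(1-x_1J_s)\,A\,(1-bJ_1)^{-1}v=(1-x_1J_s)\,Z_s(b)^{-1}A\,(1-bJ_2)\cdots(1-bJ_s)v.
\]
Now $q\si_i^{-1}(1-bJ_{i+1})v=(1-pbJ_i)v$.
Applying this for $i=1,\dots,s-1$ in turn, we obtain
\[
v'=(1-x_1J_s)\,Z_s(b)^{-1}Z_{s-1}(pb)\,v.
\]
By induction $K(x_1,\dots,x_{s-1})$ acts on $v'$ as $Z_{s-1}(x_1)Z_{s-1}(pb)^{-1}$, and \eqref{KW:formula} follows.

Finally, let $Y=\xi\Pi$ and $e=v_{i_1}\ot\cdots\ot v_{i_s}$ with $i_1\le\dots\le i_j\le m<i_{j+1}\le\dots\le i_s$.
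For $i>j$, every term of $\si_1\cdots\si_{i-1}e$ has first index larger than $m$, so $J_ie=0$.
On $(\Pi V)^{\ot j}$ and for $i\le j$ we have $J_i=\xi\,\si_{i-1}\cdots\si_1\si_1\cdots\si_{i-1}$.
As $\pi_{S^s}\si_i=q\pi_{S^s}$, we get $Z_s(a)\pi_{S^s}e=\pi_{S^s}Z_j(a)e=(a\xi)_j\pi_{S^s}e$.
\end{proof}

\section{Exact sequences and fusion}

Fix $N\ge0$ and arbitrary inhomogeneities $\bt\in(\C^\times)^N$.
The quantum space is $\mc H=V^{\ot N}$.
For a tuple $\bx$ of length $s$, define operators on $\mc H\ot V^{\ot s}$ by
\[
\mc M(\bx)=\Phi(\bt,\bx^{-1}|\bt,\bx^\op),\qq
\wt K(\bx)=\wt\Phi(q^n\bx^\op|q^{-n}\bx^{-1}),\qq
\Theta(\bx)=\mc M(\bx)\,\Gamma^{\ot s}\wt K(\bx),
\]
where $\Gamma^{\ot s}\wt K(\bx)$ acts on the auxiliary space $V^{\ot s}$ only.
Note that
\eq{\label{M:rows}
\mc M(\bx)=\Phi(\bt,\bx^{-1}|\bx^{-1},\bt)\,K(\bx)\,\Phi(\bx^\op,\bt|\bt,\bx^\op).
}
For $s=1$ this is Sklyanin's double-row monodromy matrix, and $\Tr_V\Theta(x)$ is his transfer matrix.

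If $\bx$ is a string, then $\Theta(\bx)$ preserves each $\mc H\ot U_i$ by Lemma \ref{lem:blocks}.
It therefore has partial traces over $S^s$ and $\La^s$, with values in $\End(\mc H)$.
The next lemma is the fused form of Sklyanin's argument, cf.~\cite{Sk88,MN92,Is10,BR13}.

\begin{lemma}\label{lem:product}
Let $\ba$ and $\bb$ be strings of lengths $k$ and $l$, and let $\Omega\in\{S^k,\La^k\}$ and $\Omega'\in\{S^l,\La^l\}$.
Then
\eq{\label{product}
\Tr_{\Omega\ot\Omega'}\Theta(\ba,\bb)=\prod_{i,j}c(a_ib_j)\;\Tr_\Omega\Theta(\ba)\;\Tr_{\Omega'}\Theta(\bb),
}
and the two traces on the right commute.
\end{lemma}

\begin{proof}
By \eqref{Phi:def} we have
\eq{\label{Theta:factor}
\Theta(\ba,\bb)=\mc M(\ba)\,\Sigma\,\mc M(\bb)\,\Gamma^{\ot(k+l)}\,\wt K(\bb)\,\wt\Sigma\,\wt K(\ba).
}
Here each $\mc M$ and $\wt K$ uses the first $k$ or the first $l$ auxiliary factors, and
\eq{\label{Sigma}
\Sigma=\Phi(\ba^\op,\bb^{-1}|\bb^{-1},\ba^\op)=(r_k\cdots r_{k+l-1})\cdots(r_2\cdots r_{l+1})(r_1\cdots r_l).
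}
The suppressed arguments are the $a_ib_j$, each occurring once.
The operator $\wt\Sigma$ is the same product in reverse order, with each argument $u$ replaced by $p^{-n}u^{-1}$.

Let $X$ act on $\mc H$ and the first $k$ auxiliary factors.
We take the $\Gamma$-weighted trace of $\wt\Sigma X\Sigma$ over the auxiliary factors $k+l,\dots,l+1$, in this order.
Applying \eqref{crossing} $l$ times for each of them, we find
\eq{\label{crossing:fused}
\Tr_{l+1,\dots,l+k}\Gamma_{l+1}\cdots\Gamma_{l+k}\,\wt\Sigma X\Sigma=\prod_{i,j}c(a_ib_j)\,\Tr_{V^{\ot k}}(\Gamma^{\ot k}X)\ot\Id_{V^{\ot l}}.
}
By Lemma \ref{lem:blocks}, every factor in \eqref{Theta:factor} respects the subspaces which define $\Omega$ and $\Omega'$.
So the trace over $\Omega\ot\Omega'$ can be computed by inserting $\pi_\Omega$ and $\pi_{\Omega'}$ between any two factors, on the positions labelled by $\ba$ and $\bb$.
We insert them to the left of $\mc M(\ba)$ and $\mc M(\bb)$.
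Moving the factors with scalar entries cyclically, we see that the left side of \eqref{product} equals
\[
\Tr_{V^{\ot(k+l)}}\Gamma^{\ot(k+l)}\wt K(\bb)\;\wt\Sigma X\Sigma\;\pi_{\Omega'}\mc M(\bb),\qq X=\wt K(\ba)\,\pi_\Omega\,\mc M(\ba).
\]
Now \eqref{crossing:fused} gives \eqref{product}.

For commutativity, put $\Psi=\Phi(\bb^{-1},\ba^{-1}|\ba^{-1},\bb^{-1})$ and $\Psi'=\Phi(\ba^\op,\bb^\op|\bb^\op,\ba^\op)$.
These are products of R-matrices which depend only on the ratios $a_i/b_j$, and they commute with $\Gamma^{\ot(k+l)}$.
By \eqref{Phi:def} we have $\Psi\mc M(\ba,\bb)=\mc M(\bb,\ba)\Psi'$ and $\Psi'\wt K(\ba,\bb)=\wt K(\bb,\ba)\Psi$.
Thus $\Psi$ conjugates $\Theta(\ba,\bb)$ to $\Theta(\bb,\ba)$.
It induces an isomorphism $\Omega\ot\Omega'\to\Omega'\ot\Omega$ by Lemma \ref{lem:blocks}, so the left side of \eqref{product} is unchanged when $(\ba,\Omega)$ and $(\bb,\Omega')$ are exchanged.
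\end{proof}

The quantum exterior algebra $\bigoplus_k\La^k$ has a basis of ordered monomials, so it is Koszul \cite{Pr70}.
This means that for $s\ge1$ the maps induced by the identity of $V^{\ot s}$ form an exact sequence
\[
0\longrightarrow S^s\longrightarrow\La^1\ot S^{s-1}\longrightarrow\La^2\ot S^{s-2}\longrightarrow\cdots\longrightarrow\La^s\longrightarrow0.
\]
For a string $\bx$ of length $s$, the operator $\Theta(\bx)$ acts on this sequence.
Hence
\eq{\label{Koszul}
\sum_{k=0}^s(-1)^k\Tr_{\La^k\ot S^{s-k}}\Theta(\bx)=0.
}
The terms with $k>n$ vanish, since then $\La^k=0$.

\section{Transfer matrices and the Q-operator}

\subsection{Definitions}

We introduce the scalars
\[
\Delta(x)=\prod_{j=1}^N(1-xt_j)(1-x/t_j),\qq\eta(x)=(x^2)_{n-1}\,\Delta(x),
\]
and, for the string $\bx$ of length $s$ starting at $x$,
\eq{\label{nu:def}
\nu(\bx):=\prod_i\mu(x_i)\tilde\mu(x_i)\frac{1-px_i^2}{1-p^nx_i^2}\prod_{i<j}c(x_ix_j)^{-1}
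=\frac{(p^sx^2)_s}{(p^{n+s-1}x^2)_s}\prod_i\mu(x_i)\tilde\mu(x_i).
}
The second expression follows by telescoping.

\begin{defn}
With $\bx$ as above, the \emph{transfer matrices} are
\[
\mc T_s(x)=\nu(\bx)\Tr_{\La^s}\Theta(\bx),\qq\mc S_s(x)=\eta(p^sx)\,\nu(\bx)\Tr_{S^s}\Theta(\bx).
\]
In particular $\mc T_0=\Id$ and $\mc S_0=\eta\,\Id$.
The \emph{characteristic polynomial} and the \emph{Q-operator} are
\eq{\label{Q:def}
\chi(w)=\sum_{k=0}^n(-w)^k\,\mc T_k(0),\qq\mc Q(x,w)=\chi(w)\sum_{s\ge0}w^s\mc S_s(x).
}
The values $\mc T_k(0)$ exist by Lemma \ref{lem:basic}, and for the moment the series is formal. \rmkend
\end{defn}

By \eqref{M:rows}, Lemma \ref{lem:L} and Proposition \ref{prop:KW}, the Q-operator is a double-row trace over $W$:
\eq{\label{Q:trace}
\begin{aligned}
\mc Q(x,w)=\chi(w)\Tr_W\Big(w^D(p^Dx^2)_{n-1}\,&L^-_N(xt_N)\cdots L^-_1(xt_1)\,K^W(x)\\
&\cdot L^+_1(x/t_1)\cdots L^+_N(x/t_N)\,\wt K^W(x)\Big).
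\end{aligned}
}
Here $L^\pm_j$ moves $W$ past the $j$-th site, and on $S^s$ we have
\[
K^W(x)=\prod_{i=1}^s\mu(x_i)\;\frac{Z_s(x_1)}{Z_s(x_s^{-1})},\qq
\wt K^W(x)=\prod_{i=1}^s\tilde\mu(x_i)\;\Gamma^{\ot s}\,\frac{\wt Z_s(q^{-n}x_s^{-1})}{\wt Z_s(q^nx_1)}.
\]

\subsection{Basic properties}

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}
\item The rational function $\mc T_k(x)/\prod_{i=1}^k\mu(x_i)\tilde\mu(x_i)$ is regular at $x=0$ and $x=\infty$.
\item Each $\mc S_s(x)$ is a polynomial in $x$.
\item The operator $\mc T_n(x)$ is scalar and $\mc T_n(0)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=z^2$.
Every entry $u$ of a tuple which occurs in $\Theta(\bx)$ is a constant multiple of $z^{2\epsilon}$ with $\epsilon\in\{0,\pm1\}$.
Attach the matrix $z^{\epsilon\Pi}$ to $u$, and let $G_\bu$ be the tensor product of these matrices.
We claim that $G_\bv\Phi(\bv|\bu)G_\bu^{-1}$ is bounded as $z\to0$ and $z\to\infty$, for each elementary factor of $\mc M(\bx)$ and likewise of $\wt K(\bx)$.

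For a factor $K(u)$ the result is the identity on $\ker\Pi$, and a constant multiple of $(1-uY)(u-Y)^{-1}$ on $\Pi V$.
It is bounded because $Y$ is invertible on $\Pi V$.
For a factor $r(u)$ with $u$ proportional to $z^{2e}$, only the last coefficient in \eqref{r:entries} can change.
It becomes $(1-p)z^e/(1-pu)$ if $i\le m<j$ and $(1-p)uz^{-e}/(1-pu)$ if $j\le m<i$.
Both are bounded, which proves the claim.

It follows that $\Theta(\bx)$ is bounded after conjugation by $(z^{-\Pi})^{\ot s}$.
This conjugation does not change the traces over $S^s$ and $\La^s$, so these are regular at $0$ and $\infty$.
With \eqref{nu:def} this gives (i) and the regularity of $\mc S_s$ at $0$.
By Proposition \ref{prop:KW}, applied to $Y$ and to $\wt Y$, the operators $K^W(x)$ and $\wt K^W(x)$ have no poles in $\C^\times$, and (ii) follows.

The trace $\Tr_{\La^n}\Theta(\bx)$ is scalar by Proposition \ref{prop:qdet}.
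Since $\dim\La^n=1$, its reciprocal is $\Tr_{\La^n}\Theta(\bx)^{-1}$.
The argument above shows that this is also bounded at $0$, which proves (iii).
\end{proof}

\section{Baxter's TQ relation}

\subsection{Commutativity}

Let $\mc B\subset\End(\mc H)$ be the algebra generated by the values of all $\mc T_k(x)$ and $\mc S_s(x)$.

\begin{prop}\label{prop:fusion}
The algebra $\mc B$ is commutative, and for $s\ge1$ we have
\eq{\label{fusion}
\sum_{k=0}^{\min(n,s)}(-1)^k\,\mc T_k(x)\,\mc S_{s-k}(p^kx)=0.
}
\end{prop}

\begin{proof}
Commutativity is part of Lemma \ref{lem:product}.
If a string is split as $\bx=(\ba,\bb)$, then $\nu(\bx)\prod_{i,j}c(a_ib_j)=\nu(\ba)\nu(\bb)$.
Multiplying \eqref{Koszul} by $\eta(p^sx)\nu(\bx)$ and applying \eqref{product} therefore gives \eqref{fusion}.
\end{proof}

\subsection{Convergence and the TQ relation}

A \emph{sector} is a nonzero $\mc B$-invariant subspace of $\mc H$ on which $\chi(w)$ is scalar.
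The joint eigenspaces of $\mc T_1(0),\dots,\mc T_n(0)$ are sectors, so every joint eigenvector of $\mc B$ lies in a sector.
On a sector, $\chi$ has degree exactly $n$ by Lemma \ref{lem:basic}.

\begin{thrm}[Baxter's relation for open chains of arbitrary rank]\label{thm:TQ}
Let $Y$ and $\wt Y$ be any matrices of the form \eqref{Y:def} with the same $m$, and let $\bt\in(\C^\times)^N$.
Restrict all operators to a nonzero $\mc B$-invariant subspace $\mc E\subset\mc H$.
\begin{enumerate}
\item The trace \eqref{Q:trace} converges, locally uniformly in $x\in\C$, if $|w|$ is smaller than the modulus of every zero of $\det\chi$.
It continues to a function which is entire in $x$ and meromorphic in $w\in\C$, with poles only where $\det\chi(p^jw)=0$ for some $j\ge1$.
\item The values of $\mc Q$ lie in $\mc B|_{\mc E}$, so they commute with each other and with the transfer matrices.
Moreover $\mc Q(0,w)=\Id$ and
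\eq{\label{TQ:inhom}
\sum_{k=0}^n(-w)^k\,\mc T_k(x)\,\mc Q(p^kx,w)=\eta(x)\,\chi(w).
}
\item Suppose $\mc E$ is a sector.
Let $w$ be a root of $\chi$ such that none of $pw,p^2w,\dots$ is a root, for example a root of least modulus.
Then $\mc Q(x,w)$ is entire in $x$, invertible for generic $x$, and
\eq{\label{TQ}
\sum_{k=0}^n(-w)^k\,\mc T_k(x)\,\mc Q(p^kx,w)=0.
}
\end{enumerate}
\end{thrm}

\begin{proof}
Write $(\mc D_wF)(x)=\sum_{k=0}^n(-w)^k\mc T_k(x)F(p^kx)$.
By Proposition \ref{prop:fusion}, the series \eqref{Q:def} solves
\eq{\label{D:eq}
\mc D_wF=\eta(x)\chi(w).
}
Since $\mc T_0=\Id$, it is the only solution which is a formal power series in $w$ with coefficients holomorphic near $x=0$.
We now construct an analytic solution.

For $F=\sum_jF_jx^j$, the coefficient of $x^j$ in $\mc D_wF$ is $\chi(p^jw)F_j$ plus terms involving $F_0,\dots,F_{j-1}$.
So \eqref{D:eq} and $F_0=\Id$ determine the $F_j$ as rational functions of $w$.
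For $M\ge0$ put $d_M(w)=\prod_{j=1}^M\det\chi(p^jw)$ and $F_{\le M}=\sum_{j\le M}F_jx^j$.
Then $d_MF_{\le M}$ is a polynomial in $x$ and $w$.

Choose $\delta>0$ such that all $\mc T_k$ are holomorphic on $|x|<\delta$, with norm at most some $C$.
Let $X_M$ be the Banach space of bounded holomorphic $\End(\mc E)$-valued functions on this disc which are divisible by $x^{M+1}$.
By the Schwarz lemma, the operator $\mc D_w-1$ has norm at most $C\sum_{k=1}^n|wp^{M+1}|^k$ on $X_M$.
Given $R>0$, we choose $M$ so large that this is at most $1/2$ for $|w|<R$.
Then $\mc D_w$ is invertible on $X_M$, holomorphically in $w$.
As $d_M(\eta\chi-\mc D_wF_{\le M})$ is a polynomial in $w$ with values in $X_M$, the formula
\[
F=F_{\le M}+\mc D_w^{-1}\big(\eta\chi-\mc D_wF_{\le M}\big)
\]
defines a solution of \eqref{D:eq} such that $d_MF$ is holomorphic for $|x|<\delta$, $|w|<R$.
Since $d_M(0)=1$, its Taylor series in $w$ must be \eqref{Q:def}.

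Equation \eqref{D:eq} expresses $F(x)$ in terms of $F(px),\dots,F(p^nx)$, so it continues $F$ to all $x$.
For any $R'>0$ there is a nonzero polynomial $\rho(x)$, made from the denominators of the $\mc T_k(p^jx)$, such that $\rho\,d_MF$ is holomorphic for $|x|<R'$, $|w|<R$.
By Lemma \ref{lem:basic}(ii), each Taylor coefficient of $\rho\,d_MF$ with respect to $w$ is divisible by $\rho$.
Hence $\rho\,d_MF$ is itself divisible by $\rho$.
Thus $d_MF$ is holomorphic on $\C\times\{|w|<R\}$.

As $R$ is arbitrary, this is the continuation asserted in (i).
The function $\chi(w)^{-1}F$ is holomorphic for $w$ in the disc described in (i), so its Taylor series $\sum_sw^s\mc S_s(x)$ converges there.
The Taylor coefficients of $F$ lie in $\mc B|_{\mc E}$, hence so do its values.
This proves (ii), and (iii) follows from (i) and (ii).
\end{proof}

\begin{rmk}
Suppose that, on a sector, $\chi$ has a simple root $w_1$ whose modulus is smaller than that of every other root.
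Then $w_1$ is the only singularity of $\sum_sw^s\mc S_s(x)$ in a disc of radius slightly larger than $|w_1|$, and it is a simple pole.
Hence $\mc Q(x,w_1)=\lim_{s\to\infty}\mc S_s(x)\mc S_s(0)^{-1}$.
This is a precise version, in any rank, of the limit considered in \cite{YNZ06}. \rmkend
\end{rmk}

\section{Polynomiality, crossing symmetry and Bethe equations}

In Sections \ref{sec:special} and \ref{sec:poly} the left boundary is diagonal, while $Y$ is any matrix of the form \eqref{Y:def}.
We write
\eq{\label{left:diagonal}
\wt Y=q^{2m-n}\,\txi^{-1}\,\Pi,\qq\txi\in\C^\times,
}
so that $\tilde\mu(x)=1-p^mx/\txi$.
Let $\mc Y$ be the list obtained by appending $\txi$ to $\mc Y(Y)$.
It has two or three members.
Set $\phi(x)=\prod_{y\in\mc Y}(1-x/y)$ and, for $I\subset\mc Y$,
\[
\beta_I(x)=\prod_{y\in I}(xy)_\infty\prod_{y\in\mc Y\setminus I}(x/y)_\infty.
\]
We abbreviate $\beta=\beta_\emptyset$, so that $\beta(x)=\phi(x)\beta(px)$.

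\subsection{Special values of the transfer matrices}\label{sec:special}

\begin{prop}\label{prop:special}
Let $k\ge1$, $l\ge0$ and $x=\pm q^{1-k}$, so that $p^kx=p/x$.
Then
\eq{\label{special}
\mc S_{k+l}(x)=\phi(x)\phi(px)\cdots\phi(p^{k-1}x)\,\mc S_l(p/x).
}
\end{prop}

\begin{proof}
By \eqref{Q:trace} and \eqref{KW:step}, both sides are continuous in $\bt$, in $\txi$ and under rescaling of $Y$.
So we may assume that $Z_k(x)$ is invertible and that $\Delta\mu\tilde\mu$ has no zeros in $\pm q^\Z$.
Split the string of length $k+l$ starting at $x$ as $(\ba,\bb)$, with $\ba$ of length $k$.
Then
\[
\ba^{-1}=\ba^\op,\qq a_ib_j=p^{i+j-1}.
\]
Consider \eqref{Theta:factor} on $\mc H\ot S^k\ot S^l$.
The factors $\Sigma$ and $\wt\Sigma$ are regular at our value of $x$, because none of their arguments equals $p^{-1}$.
The factors $\mc M$ and $\wt K$ are restricted to symmetric powers, so they are regular by Lemma \ref{lem:L} and Proposition \ref{prop:KW}.

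Since $a_1a_k=1$, formula \eqref{KW:formula} shows that $K(\ba)$ is the identity on $S^k$.
The outer factors in \eqref{M:rows} are mutually inverse, so $\mc M(\ba)$ is the identity on $\mc H\ot S^k$.
For $l\ge1$ the leftmost factor in \eqref{Sigma} is $r_k(a_1b_1)=r_k(p)$.
Therefore $\Theta(\ba,\bb)$ maps $\mc H\ot S^k\ot S^l$ into
\[
\mc H\ot\big((S^k\ot S^l)\cap U_k\big)=\mc H\ot S^{k+l}.
\]
Its traces over $S^k\ot S^l$ and $S^{k+l}$ thus coincide, and \eqref{product} yields
\eq{\label{special:1}
\mc S_{k+l}(x)=\nu(\ba)\,\Tr_{S^k}\big(\Gamma^{\ot k}\wt K(\ba)\big)\;\mc S_l(p^kx).
}

It remains to evaluate the scalar.
Put $\gamma=p^mx/\txi$.
By Proposition \ref{prop:KW} and $a_k^{-1}=x$, the operator $\wt K(\ba)$ acts as $(p^{-n}\gamma)_j/(\gamma)_j$ on the basis vectors with $j$ indices in $\{1,\dots,m\}$.
The trace of $\Gamma^{\ot k}$ on their span is given by the q-binomial theorem.
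We obtain
\[
\Tr_{S^k}\big(\Gamma^{\ot k}\wt K(\ba)\big)
=\sum_{j=0}^kp^{(n-m)j}\,\frac{(p^m)_j}{(p)_j}\,\frac{(p^{n-m})_{k-j}}{(p)_{k-j}}\,\frac{(p^{-n}\gamma)_j}{(\gamma)_j}
=\frac{(p^n)_k}{(p)_k}\,\frac{(p^{-m}\gamma)_k}{(\gamma)_k}.
\]
For $m=n$ only the term $j=k$ survives.
For $m<n$ the last equality is the q-Pfaff--Saalsch\"utz sum \cite[(1.7.2)]{GR04},
\[
{}_3\phi_2\big(p^{-k},a,b;\,\gamma,\,abp^{1-k}/\gamma;\,p,p\big)=\frac{(\gamma/a)_k(\gamma/b)_k}{(\gamma)_k(\gamma/(ab))_k},
\]
with $a=p^m$ and $b=p^{-n}\gamma$.
Finally, \eqref{nu:def} gives $\nu(\ba)=(p)_k(p^n)_k^{-1}(\gamma)_k\prod_i\mu(a_i)$.
Substituting in \eqref{special:1} proves \eqref{special}.
\end{proof}

\subsection{Polynomiality and crossing symmetry}\label{sec:poly}

We now assume that
\eq{\label{generic}
\text{the $2|\mc Y|$ numbers $y^{\pm1}$, $y\in\mc Y$, are pairwise distinct modulo $p^\Z$.}
}
In particular $\mc Y$ does not meet $\pm q^\Z$.
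Fix $R>0$ such that the circles $|x|=R|p|^{-j}$ avoid $\pm q^\Z$ and all $y^{\pm1}p^\Z$.
Let $\mc Y_I$ be obtained from $\mc Y$ by inverting the members of $I$.
Call a function \emph{$I$-tame} if, for large $|x|$, it is meromorphic with at most simple poles, all in $\mc Y_Ip^\Z$, and is bounded by a power of $|x|$ on these circles.
The $I$-tame functions form a vector space.
It is stable under $x\mapsto x/p$ and under multiplication by functions meromorphic at $\infty$.

\begin{lemma}\label{lem:vanish}
An $I$-tame function $f$ which vanishes at all sufficiently large points of $\pm q^\Z$ is zero.
\end{lemma}

\begin{proof}
The function $(x^2)_\infty$ has simple zeros at the points $\pm q^{-j}$, $j\ge0$, and no others.
Put $\omega(x)=\beta_I(x)/(x^2)_\infty$.
Then $f\omega$ is holomorphic for large $|x|$.
Since $|\mc Y|\le3$, we have
\[
\frac{\omega(x)}{\omega(px)}=\frac{\prod_{y\in\mc Y_I}(1-x/y)}{(1-x^2)(1-px^2)}=O(x^{-1}).
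\]
So $f\omega$ decays on our circles faster than any power of $|x|$, and all its Laurent coefficients vanish.
\end{proof}

\begin{thrm}[Polynomiality and crossing symmetry]\label{thm:poly}
Assume \eqref{left:diagonal} and \eqref{generic}, and let $\bt\in(\C^\times)^N$ be arbitrary.
Then $\mc H$ is a direct sum of sectors.
On every sector $\chi$ has $n$ distinct roots, and at each root $w$ the Q-operator is regular and satisfies \eqref{TQ}.
Moreover, there are a unique $I\subset\mc Y$ of even size and a unique integer $d\ge0$ such that $w=p^{-d}\prod_{y\in I}y$, and
\[
\mc Q(x,w)=\beta_I(x)\,\mc P(x),
\]
where $\mc P(x)$ is a polynomial of degree $2d$ with commuting coefficients which satisfies
\eq{\label{P:crossing}
\mc P(0)=\Id,\qq\mc P(x)=(x^2/p)^d\,\mc P(p/x).
}
\end{thrm}

\begin{proof}
On the whole of $\mc H$ consider
\[
F(x,w)=\beta(x)^{-1}\chi(w)^{-1}\mc Q(x,w),
\]
the continuation of $\beta(x)^{-1}\sum_sw^s\mc S_s(x)$.
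By Proposition \ref{prop:special},
\eq{\label{F:special}
F(x,w)-w^kF(p/x,w)\text{ is a polynomial in $w$ whenever }x=\pm q^{1-k},\ k\ge1.
}
By \eqref{TQ:inhom} we also have
\[
F(x,w)=\frac{\eta(x)}{\beta(x)}-\sum_{k=1}^n(-w)^k\frac{\mc T_k(x)}{\phi(x)\cdots\phi(p^{k-1}x)}\,F(p^kx,w).
\]
Since $\deg\phi=\deg\mu\tilde\mu$, the fractions in the sum are bounded at $\infty$ by Lemma \ref{lem:basic}.
The term $\eta/\beta$ is bounded on our circles.
Hence the maximum of $\|F\|$ on the $j$-th circle grows at most exponentially in $j$, locally uniformly in $w$ away from the poles.
By Cauchy's formula, the matrix entries of every Laurent coefficient of $F$ with respect to $w$ are $\emptyset$-tame.
Each of them is an entire function divided by $\beta$.

Let $w_0$ be a pole of $F$, of order $\ell\ge1$.
Choose a nonzero matrix entry $f(x)$ of the coefficient of $(w-w_0)^{-\ell}$.
\smallskip

\emph{Claim 1: we have $w_0=p^{-d}\prod_{y\in I}y$ with $|I|$ even and $d\ge0$, and $P=f\beta/\beta_I$ is a polynomial with $P(x)=(x^2/p)^dP(p/x)$.}

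Put $G(x)=f(x)/f(p/x)$.
It is $\emptyset$-tame, because $f$ is holomorphic at $0$.
By \eqref{F:special} we have $G(\pm q^{1-k})=w_0^k$ for large $k$.
Applying Lemma \ref{lem:vanish} to $G(x/p)-w_0^2G(x)$ gives
\[
G(x/p)=w_0^2\,G(x)\qq\text{on }\C^\times.
\]
So the poles of $G$ are invariant under $p^\Z$.
By tameness they are simple and fill out $Ip^\Z$ for some $I\subset\mc Y$.
Since $G(x)G(p/x)=1$, the zeros are simple and fill out $I^{-1}p^\Z$.

Let $\psi=\beta_I/\beta=\prod_{y\in I}(xy)_\infty/(x/y)_\infty$.
The function $\psi(x)/\psi(p/x)$ has the same zeros and poles as $G$, and it too is multiplied by a constant under $x\mapsto px$.
If $G_0$ denotes the quotient of the two, then $xG_0'/G_0$ is holomorphic on $\C^\times$ and $p$-periodic, hence constant.
Thus
\[
G(x)=C\,x^a\,\psi(x)/\psi(p/x)\qq\text{for some }C\in\C^\times,\ a\in\Z.
\]
Take $x=\epsilon q^{1-k}$ with $\epsilon=\pm1$.
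The string of length $k$ starting at $x$ is stable under inversion, and the product of its entries is $\epsilon^k$.
Therefore
\[
\frac{\psi(x)}{\psi(p/x)}=\prod_{y\in I}\prod_{i=1}^k\frac{1-yx_i}{1-y^{-1}x_i^{-1}}=\prod_{y\in I}(-\epsilon y)^k.
\]
We obtain $w_0^k=C\epsilon^aq^{a(1-k)}\prod_{y\in I}(-\epsilon y)^k$ for both signs and all large $k$.
Comparing consecutive values of $k$ shows that $|I|$ is even and $w_0=q^{-a}\prod_{y\in I}y$.
It then follows that $a=2d$ is even and $C=p^{-d}$.

So $P=f/\psi$ satisfies $P(x)=(x^2/p)^dP(p/x)$.
Its poles lie in $\mc Y_Ip^\Z$, and by \eqref{generic} this set is disjoint from its image under $x\mapsto p/x$.
Hence $P$ is entire.
It is $O(x^{2d})$ at $\infty$, so $d\ge0$ and $P$ is a polynomial.
This proves the claim.
By \eqref{generic}, the products over the even subsets of $\mc Y$ are distinct modulo $p^\Z$.
So $I$ and $d$ depend only on $w_0$, and not on the chosen entry.
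\smallskip

\emph{Claim 2: $\ell=1$.}

Suppose $\ell\ge2$, and let $g$ be the corresponding entry of the coefficient of $(w-w_0)^{1-\ell}$.
At $x=\pm q^{1-k}$, \eqref{F:special} gives $g(x)=w_0^kg(p/x)+kw_0^{k-1}f(p/x)$.
Hence
\[
\vartheta(x):=w_0\left(\frac{g(x)}{f(x)}-\frac{g(p/x)}{f(p/x)}\right)
\]
satisfies $\vartheta(\pm q^{1-k})=k$ for large $k$.
The ratio $\psi(x)/\psi(px)$ has a finite nonzero limit at $\infty$, so $1/\psi$ grows at most polynomially on our circles.
Since $g/f=g/(\psi P)=g\beta/(\beta_IP)$, the function $\vartheta$ is $I$-tame.
Lemma \ref{lem:vanish} now gives
\[
\vartheta(x/p)=\vartheta(x)+2.
\]
So the poles of $\vartheta$ are invariant under $p^\Z$ and lie in $\mc Y_Ip^\Z$.
As $\vartheta(p/x)=-\vartheta(x)$, there are none.
Comparing constant terms of the Laurent series on both sides gives $0=2$, which proves the claim.
\smallskip

By Claim 2, the matrix $F(0,w)=\chi(w)^{-1}$ has only simple poles.
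Let $\mc E$ be a generalized joint eigenspace of $\mc T_1(0),\dots,\mc T_n(0)$, and let $\chi_0(w)$ be the eigenvalue of $\chi(w)$ on it.
In a suitable basis, $\chi(w)^{-1}|_{\mc E}$ is triangular with diagonal entries $1/\chi_0(w)$.
So the $n$ roots of $\chi_0$ are simple, and $\chi_0(w)\chi(w)^{-1}|_{\mc E}$ has no poles.
It tends to $\Id$ as $w\to\infty$, because $\mc T_n(0)$ is a nonzero scalar.
Hence it equals $\Id$, and $\mc E$ is a sector.

Every sector is contained in such an $\mc E$.
On $\mc E$ the function $\mc Q(x,w)=\chi_0(w)\beta(x)F(x,w)$ is regular at each root of $\chi_0$, and its value there is a constant multiple of $\beta(x)$ times the residue of $F$.
Claim 1 and Theorem \ref{thm:TQ}(ii) give the remaining assertions.
\end{proof}

\subsection{Bethe equations}

We return to arbitrary $Y$ and $\wt Y$.
Fix a sector on which $\chi$ has distinct roots $w_1,\dots,w_n$ and $\mc Q$ is regular at each of them.
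This holds on every sector in the setting of Theorem \ref{thm:poly}.
By Theorem \ref{thm:TQ} it also holds whenever the roots are distinct modulo $p^\Z$.
Define $\mc C_0=\Id$ and
\[
\mc C_k(x)=\det\big(w_i^{j-1}\mc Q(p^{j-1}x,w_i)\big)_{1\le i,j\le k}.
\]

\begin{thrm}[Wronskian relation and nested Bethe equations]\label{thm:Bethe}
With the scalar $\mc T_n$ given by \eqref{qdet}, we have
\eq{\label{Wronskian}
\mc C_n(x)=\prod_{i<j}(w_j-w_i)\,\prod_{j\ge0}\frac{\mc T_n(p^jx)}{\mc T_n(0)}.
}
Let $C_k(x)$ be the eigenvalue of $\mc C_k(x)$ on any joint eigenvector of $\mc B$ in the sector.
For $1\le k<n$, every zero $u$ of $C_k$ satisfies
\eq{\label{Bethe}
w_k\,C_{k-1}(u)\,C_k(pu)\,C_{k+1}(u/p)+w_{k+1}\,C_{k-1}(pu)\,C_k(u/p)\,C_{k+1}(u)=0.
}
\end{thrm}

\begin{proof}
Using \eqref{TQ} to eliminate the first column gives $\mc C_n(x)=w_1\cdots w_n\mc T_n(x)\mc C_n(px)$.
We have $w_1\cdots w_n\mc T_n(0)=1$, and $\mc C_n(0)$ is a Vandermonde determinant.
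Iteration yields \eqref{Wronskian}.

Let $\widehat C_k$ be $C_k$ with $w_k$ replaced by $w_{k+1}$.
The Desnanot--Jacobi identity reads
\[
C_{k+1}(x)\,C_{k-1}(px)=w_{k+1}C_k(x)\widehat C_k(px)-w_kC_k(px)\widehat C_k(x).
\]
Evaluating at $x=u$ and $x=u/p$ and eliminating $\widehat C_k(u)$ gives \eqref{Bethe}.
\end{proof}

In particular the $n$ Q-operators are independent, and they determine all $\mc T_k(x)$ through \eqref{TQ}.

\section{The XXZ chain}\label{sec:XXZ}

Let $n=2$ and
\[
Y=\begin{pmatrix}\alpha&\kappa\\\lambda&0\end{pmatrix},\qq
\wt Y=\begin{pmatrix}\tilde\alpha&\tilde\kappa\\\tilde\lambda&0\end{pmatrix}.
\]
We take the four off-diagonal entries to be all zero ($m=1$) or all nonzero ($m=2$).
Applying $J_1+J_2$ and $J_1J_2$ to $v_1\ot v_2$ shows that $Z_2(a)$ acts on $\La^2$ as $\det(1-aY)$.
Put $\mc T(x)=\Delta(px)\mu(x)\tilde\mu(x)\Tr_V\Theta(x)$.
By \eqref{qdet}, relation \eqref{TQ} becomes
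\eq{\label{TQ:XXZ}
\begin{aligned}
w(1-px^2)\,\mc T(x)\mc Q(px,w)&=(1-p^2x^2)\,\Delta(px)\,\mc Q(x,w)\\
&\quad+w^2\mc T_2(0)\,(1-x^2)\,\Delta(x)\prod_y(1-pxy)(1-px/y)\;\mc Q(p^2x,w).
\end{aligned}
}
Here $y$ runs over the nonzero eigenvalues of $Y$ and $\wt Y$, with multiplicity.
The constant $\mc T_2(0)$ equals $p^N\tilde\alpha/\alpha$ if $m=1$ and $p^{N-1}\tilde\kappa\tilde\lambda/(\kappa\lambda)$ if $m=2$.

\subsection{Diagonal boundaries and the conjecture of Vlaar and Weston}

Let $Y=\xi\Pi$ and $\wt Y=\txi^{-1}\Pi$, and put $x=z^2$ and $t_j=\tau_j^2$.
Denote by $R$, $K^V$, $\wt K^V$, $\mc T^V$ and $\mc T^W$ the operators of \cite{VW20}, with inhomogeneities $\tau_N,\dots,\tau_1$.
We write $\mc Q^{\rm VW}$ for their Q-operator.
Let $\mc E_d\subset\mc H$ be spanned by the tensors with exactly $d$ factors $v_2$.

We use the following results from \cite[Sec.~4.2 and Thm.~5.3]{VW20}, which hold for $|\xi\txi|<|p|^N$.
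The operator $\mc T^W(z)$ is a holomorphic function of $z^2$ near $0$ and preserves $\mc E_d$.
On $\mc E_d$, its value at $0$ is a nonzero scalar and $\mc Q^{\rm VW}(z)=z^{2(N-d)}\mc T^W(z)$.
Finally,
\eq{\label{TQ:VW}
\begin{aligned}
(1-px^2)\,\mc T^V(z)\mc Q^{\rm VW}(z)&=(1-x^2)(\xi-px)(\txi-px)\,\Delta(x)\,\mc Q^{\rm VW}(qz)\\
&\quad+p^N(1-p^2x^2)(1-\xi x)(1-\txi x)\,\Delta(px)\,\mc Q^{\rm VW}(q^{-1}z).
\end{aligned}
}

\begin{thrm}\label{thm:VW}
Conjecture 6.3 of \cite{VW20} is true.
That is, for every $N$, all inhomogeneities and all $\xi,\txi\in\C^\times$ with $|\xi\txi|<|q|^{2N}$, the entries of $\mc Q^{\rm VW}(z)$ are polynomials in $z^2$ and $[\mc Q^{\rm VW}(z),\mc Q^{\rm VW}(z')]=0$.
Moreover
\[
\mc Q^{\rm VW}(q^{-1}z^{-1})=(qz^2)^{-2N}\mc Q^{\rm VW}(z).
\]
\end{thrm}

\begin{proof}
Let $\check R$ be $R$ composed with the flip.
Comparing entries, we find
\begin{gather*}
(1-px)\,r(x)=z^{-\Pi_1}\check R(z)z^{\Pi_2}=z^{\Pi_2}\check R(z)z^{-\Pi_1},\\
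(\xi-x)K(x)=x^\Pi K^V(z),\qq(\txi-px)\,\Gamma\wt K(x)=x^{-\Pi}\wt K^V(z).
\end{gather*}
The powers of $z^\Pi$ cancel in the trace.
By conservation of spin, the remaining powers of the $\tau_j$ combine into a conjugation.
Hence $\xi\txi\,\mc T(x)=O\,\mc T^V(z)\,O^{-1}$, where $O$ is the reversal of the sites followed by $\bigotimes_j\tau_j^{-\Pi}$.
Both $O$ and $\mc B$ preserve $\mc E_d$.

On $\mc E_d$ define $f$ by $f(pz^2)=O\,\mc T^W(z)\mc T^W(0)^{-1}O^{-1}$, and put $w=p^{-d}\xi\txi$.
Then \eqref{TQ:VW} says exactly that $(\xi x)_\infty(\txi x)_\infty f(x)$ solves \eqref{TQ:XXZ}.
Setting $x=0$ gives $\chi(w)=0$ on $\mc E_d$.
Since $\mc T_2(0)=p^N/(\xi\txi)$, it follows that $\mc E_d$ is a sector and that the other root is $p^{d-N}$.
As $|w|<1\le|p^{d-N}|$, we have $\chi(p^jw)\ne0$ for all $j\ge1$.
A power series solution of \eqref{TQ:XXZ} is therefore determined by its constant term, so
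\[
(\xi x)_\infty(\txi x)_\infty f(x)=\mc Q(x,w)\qq\text{on }\mc E_d.
\]
Commutativity now follows from Theorem \ref{thm:TQ}.

If \eqref{generic} holds, then Theorem \ref{thm:poly} applies with $I=\{\xi,\txi\}$.
It shows that $f$ is a polynomial of degree $2d$ which satisfies \eqref{P:crossing}.
These are closed conditions on the Taylor coefficients of $f$.
The recursion which determines the coefficients divides only by the nonzero numbers $\chi(p^jw)$, so they are continuous in $(\xi,\txi)$.
As \eqref{generic} holds on a dense set, the conditions hold throughout.
Up to a constant and conjugation by $O$ we have $\mc Q^{\rm VW}(z)=x^{N-d}f(px)$ on $\mc E_d$, and \eqref{P:crossing} gives the last formula.
\end{proof}

Consequently the results of \cite[Sec.~6]{VW20} no longer depend on a conjecture.

\subsection{Non-diagonal boundaries}

Now let $m=2$.
As $x\to0$ we have $\mc M(x)\sim-xp^NJ_{N+1}^{-1}$ and $\wt K(x)\sim-\wt Y/(px)$.
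View $J_{N+1}^{-1}$ as a $2\times2$ matrix in the auxiliary space.
Induction on $N$, using $J_{N+1}^{-1}=\si_N^{-1}J_N^{-1}\si_N^{-1}$, shows that its entries $(1,1)$, $(1,2)$ and $(2,1)$ are $0$, $q^{-N}/\lambda$ and $q^{-N}/\kappa$.
Hence $\mc T_1(0)=q^N\tilde\kappa/\kappa+q^{N-2}\tilde\lambda/\lambda$.
So the whole of $\mc H$ is a sector, with roots
\[
w_1=q^{-N}\kappa/\tilde\kappa,\qq w_2=q^{2-N}\lambda/\tilde\lambda.
\]
Theorem \ref{thm:TQ} thus gives an entire Q-operator on $\mc H$ satisfying \eqref{TQ:XXZ}, with no relation imposed between the six boundary parameters.
If $w_1/w_2\notin p^\Z$ there are two, $\mc Q_i(x)=\mc Q(x,w_i)$, and \eqref{Wronskian} reads
\[
w_2\,\mc Q_1(x)\mc Q_2(px)-w_1\,\mc Q_1(px)\mc Q_2(x)=(w_2-w_1)(1-x^2)\,\Delta(x)\prod_y(pxy)_\infty(px/y)_\infty.
\]
For the homogeneous chain, functional relations of this kind were obtained in \cite{LP14} by a different construction.

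\section{Discussion}

Vlaar and Weston ask whether their construction extends to non-diagonal K-matrices.
With their L-operator it does not, and this is one reason for enlarging the auxiliary space.
Indeed, add $(z^3-z^{-1})\left(\begin{smallmatrix}0&\kappa\\\lambda&0\end{smallmatrix}\right)$ to their $K^V(z)$, and write their reflection equation for an operator $\mc K(y)$ on a single oscillator as
\[
\mc K(y)\,L(yz,r)K^V(z)L(y/z,r)^{-1}=L(y/z,r)^{-1}K^V(z)L(yz,r)\,\mc K(y).
\]
After multiplication by $1-y^2/z^2$, the coefficients of $z^5$ in the two off-diagonal entries give $\kappa\,\mc K(y)=\lambda\,\mc K(y)=0$.

Our results place no restriction on the inhomogeneities.
They apply to homogeneous chains, and they descend to all $\mc B$-invariant subquotients of $\mc H$, such as chains with fused sites.

Two questions remain open here.
First, the equality of the ranks of $Y$ and $\wt Y$ is used in Lemma \ref{lem:basic}.
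For unequal ranks the TQ relation has an irregular singularity at $x=0$, and we have not treated this case.
Secondly, when $n>2$ and both boundaries are non-diagonal, relation \eqref{TQ:inhom} holds on all of $\mc H$ and \eqref{TQ} holds on every sector, but we have not shown that the sectors span $\mc H$.

\appendix

\section{The quantum determinant}\label{app:qdet}

Let $\zeta(a)$ and $\tilde\zeta(a)$ be the scalars by which $Z_n(a)$ and $\wt Z_n(a)$ act on the line $\La^n$.

\begin{prop}\label{prop:qdet}
With $x_i=p^{i-1}x$ we have
\eq{\label{qdet}
\mc T_n(x)=q^{(n-1)(2N+n)}\,\frac{(x^2)_{n-1}}{(p^nx^2)_{n-1}}\,\frac{\Delta(x_1)}{\Delta(x_n)}\,
\frac{\zeta(x_n)\,\tilde\zeta(q^{-n}x_1^{-1})}{\zeta(x_1^{-1})\,\tilde\zeta(q^nx_n)}\prod_{i=1}^n\mu(x_i)\tilde\mu(x_i).
}
\end{prop}

\begin{proof}
We evaluate the factors of $\Theta(\bx)$ on $\La^n$, using \eqref{M:rows}.
The matrix $\Gamma^{\ot n}$ contributes $q^{n(n-1)}$.

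Consider the map $r_n(u)\cdots r_1(p^{n-1}u)\colon V\ot\La^n\to\La^n\ot V$.
Apply it to $v_i\ot e$, where $e$ is a tensor product of all $n$ basis vectors beginning with $v_i$.
The factor $r_1$ acts trivially.
In each later factor, the second term of \eqref{r:entries} leaves two copies of $v_i$ in the first $n$ positions, so it contributes zero in $\La^n$.
The map is therefore the flip multiplied by
\[
\prod_{j=0}^{n-2}\frac{q(1-p^ju)}{1-p^{j+1}u}=q^{n-1}\frac{1-u}{1-p^{n-1}u}.
\]
The other row is the mirror image.
Together the two rows contribute $q^{2N(n-1)}\Delta(x_1)/\Delta(x_n)$.

The proof of \eqref{KW:formula} uses only the braid, Hecke and reflection relations.
It remains valid when $q$ is replaced by $-q^{-1}$.
This replaces $p$ by $p^{-1}$, the symmetrizer by the antisymmetrizer, and $r(u)$ by $\frac{1-pu}{u-p}r(u)$.
We apply it to $\bx^\op$ and the transpose of $Y$, and then transpose the result.
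Since $\si$ is symmetric, we obtain
\[
\pi_{\La^n}K(\bx)=\prod_{i<j}\frac{x_ix_j-p}{1-px_ix_j}\;\frac{\zeta(x_n)}{\zeta(x_1^{-1})}\;\pi_{\La^n}.
\]
The same formula for $\wt Y$ and the string $(q^{-n}x_n^{-1},\dots,q^{-n}x_1^{-1})$ evaluates $\wt K(\bx)$.

For a pair $i<j$ put $u=x_ix_j$.
The two rational factors belonging to this pair, divided by $c(u)$, equal
\[
\frac{(1-p^{-1}u)(1-p^{n+1}u)}{(1-u)(1-p^nu)}.
\]
The product over all pairs telescopes.
Together with the remaining factors of $\nu(\bx)$, other than $\mu$ and $\tilde\mu$, it gives
\[
\prod_{i<n}\frac{1-x_i^2}{1-x_ix_n}\;\prod_{j>1}\frac{1-p^nx_j^2}{1-p^nx_1x_j}\;\prod_{i=1}^n\frac{1-px_i^2}{1-p^nx_i^2}=\frac{(x^2)_{n-1}}{(p^nx^2)_{n-1}}.
\]
Collecting the contributions proves \eqref{qdet}.
\end{proof}

\end{document}
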